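# A short proof of the formula for the two-color Rado number of $a_1x_1+\cdots+a_mx_m=x_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_1,\ldots,a_m$ ($m\ge2$) be positive integers with minimum $a$ and sum $v$. Guo and Sun proved the conjecture of Hopkins and Schaal that the two-color Rado number of $a_1x_1+\cdots+a_mx_m=x_0$ equals $av^2+v-a$. We give a short, self-contained proof. The upper bound takes three applications of one elementary lemma, and it treats all coefficients in the same way.

*2020 Mathematics Subject Classification.* Primary 05D10; Secondary 11B75, 11D04.

## 1. Introduction

Write $\mathbb Z^+$ for the set of positive integers and $[s,t]$ for the set of integers $x$ with $s\le x\le t$. A *2-coloring* of $[1,n]$ makes each of its elements red or blue. A solution of an equation in $[1,n]$ is *monochromatic* if its entries, which need not be distinct, all have the same color.

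Schur [S] showed in 1916 that, with any fixed number of colors, a monochromatic solution of $x_1+x_2=x_0$ in $[1,n]$ is unavoidable once $n$ is large. By work of Rado [R], the same holds with two colors for
$$a_1x_1+\cdots+a_mx_m=x_0\qquad(m\ge2,\ \ a_1,\ldots,a_m\in\mathbb Z^+).\tag{1.1}$$
The least $n$ such that every 2-coloring of $[1,n]$ has a monochromatic solution of (1.1) is the *two-color Rado number* $R(a_1,\ldots,a_m)$. Put
$$a=\min\{a_1,\ldots,a_m\},\qquad v=a_1+\cdots+a_m,\qquad b=v-a.\tag{1.2}$$

Beutelspacher and Brestovansky [BB] found $R(1,\ldots,1)$ in 1982. The case $a=1$ is due to Funar [F] and to Jones and Schaal [JS], and the case of equal coefficients to Abbott [A]. In 2005 Hopkins and Schaal [HS] proved
$$av^2+b\le R(a_1,\ldots,a_m)\le R(a,b).\tag{1.3}$$
They conjectured that equality holds throughout, and proved this for $a=2$. Guo and Sun [GS] settled the conjecture.

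**Theorem 1.1** (Guo and Sun). *For all $m\ge2$ and $a_1,\ldots,a_m\in\mathbb Z^+$, with the notation (1.2),*
$$R(a_1,\ldots,a_m)=av^2+b.$$

Myers and Robertson [MR] later gave computer-assisted proofs for $a=1$ and $a=2$, and a proof of a few lines for $a=1$ appears in [KS, Section 3]. The only earlier proof for general $a$ that we know is the original one. It runs through twelve claims, with one argument for $a\mid b(b-1)$ and two more for $a\nmid b(b-1)$.

The purpose of this note is to give a simpler proof. The substance lies in the following statement.

**Theorem 1.2.** *Let $a,b\in\mathbb Z^+$, $v=a+b$ and $n=av^2+b$. Every 2-coloring of $[1,n]$ has a monochromatic solution of*
$$ax+by=z.\tag{1.4}$$

Our main tool, Lemma 3.1, refines [GS, Lemma 2.1], which propagates colors in steps of $a$ and $b$. Similar propagation occurs in the proof of Rado's two-color theorem given in [MR]. From [GS] we also take the device of locating a change of color along a progression, and the case distinction according to whether $1$ and $a$ have the same color. The quotients of $a$ and $b$ by $\gcd(a,b)$ appear there too, in a representation of $av^2+b$.

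What is new is that we use these coprime quotients as the steps themselves. The progressions starting from $1$ and from $v$ then meet at a small integer $w$, and the color of $w$ settles both cases. No divisibility condition on $a$ and $b$ has to be treated separately.

Section 2 deduces Theorem 1.1 from Theorem 1.2, and Section 3 proves Theorem 1.2. Neither section assumes any of the results quoted above.

## 2. Reduction of Theorem 1.1 to Theorem 1.2

This step amounts to the inequalities (1.3) of Hopkins and Schaal. We include the argument for completeness.

*Proof of Theorem 1.1.* Let $n=av^2+b$, and number the coefficients so that $a_1=a$. A monochromatic solution $(x,y,z)$ of (1.4) gives the monochromatic solution
$$x_1=x,\qquad x_2=\cdots=x_m=y,\qquad x_0=z$$
of (1.1). Hence $R(a_1,\ldots,a_m)\le n$ by Theorem 1.2.

For the reverse inequality, color $[v,v^2-1]$ blue and the rest of $[1,n-1]$ red. Let $x_1,\ldots,x_m$ have the same color, and put $x_0=\sum_{i=1}^m a_ix_i$. If they are blue, then $x_0\ge v^2$, so $x_0$ is not blue. If they are red and all less than $v$, then $v\le x_0<v^2$, so $x_0$ is blue. Otherwise some $x_j$ is at least $v^2$, and
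$$x_0\ge v+a_j(v^2-1)\ge v+a(v^2-1)=n.$$
Thus this coloring of $[1,n-1]$ has no monochromatic solution of (1.1). $\square$

## 3. Proof of Theorem 1.2

Suppose that some 2-coloring of $[1,n]$ has no monochromatic solution of (1.4). Set
$$p=\frac a{\gcd(a,b)},\qquad q=\frac b{\gcd(a,b)}.$$
Then $p\mid a$, $q\mid b$, $\gcd(p,q)=1$ and $aq=bp$.

**Lemma 3.1.** *Let $s<t$ be elements of $[1,n]$ with different colors, and let $x\in[1,n]$ have the color of $t$.*

(i) *If $s\equiv t\pmod p$ and $ax+bt\le n$, then $x+q$ has the color of $t$.*

(ii) *If $s\equiv t\pmod q$ and $at+bx\le n$, then $x+p$ has the color of $t$.*

*Proof.* (i) Say $t$ and $x$ are blue. Let $u$ be the first blue term of $s,s+p,\ldots,t$, so that $u-p$ is red. The number
$$z=ax+bu=a(x+q)+b(u-p)$$
is at most $n$, and hence so is $x+q$. The first expression shows that $z$ is red. The second then shows that $x+q$ is blue.

(ii) Interchange $(a,p)$ and $(b,q)$ in the proof of (i). $\square$

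*Proof of Theorem 1.2.* Since $av=a\cdot a+b\cdot a$, the numbers $a$ and $av$ have different colors. Name the colors so that **$a$ is red and $av$ is blue**. Both numbers are multiples of $p$, and $ax+b(av)\le av^2\le n$ for $x\le av$. So Lemma 3.1(i) with $(s,t)=(a,av)$ gives
$$x\le av\text{ and }x\text{ is blue}\ \Longrightarrow\ x+q\text{ is blue}.\tag{3.1}$$

As $\gcd(p,q)=1$, one of the numbers $v,v+q,\ldots,v+(p-1)q$ is congruent to $1$ modulo $p$. Call it $w$. Then
$$1<w\le v+(a-1)q\le a+ab\le av.\tag{3.2}$$
In particular, (3.1) applies at every step of the progression $v,v+q,\ldots,v+aq$, which contains $w$. Therefore
$$v\text{ is blue}\ \Longrightarrow\ w\text{ is blue}\ \Longrightarrow\ v+aq\text{ is blue}.\tag{3.3}$$

*Case* 3.1. *The number $1$ is red.*

In turn, $v=a\cdot1+b\cdot1$ is blue, $v^2=a\cdot v+b\cdot v$ is red, and $n=a\cdot v^2+b\cdot1$ is blue. By (3.3), $w$ is blue.

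We have $a\equiv v\pmod q$, and $av+bx\le av^2\le n$ for $x\le av$. So Lemma 3.1(ii) with $(s,t)=(a,v)$ shows that $x+p$ is blue for every blue $x\le av$. Since $w\le av$ and $w\equiv1\equiv av+1\pmod p$, all of $w,w+p,\ldots,av+1$ are blue. Now
$$a(av)+b(av+1)=n$$
is a blue solution of (1.4), a contradiction.

*Case* 3.2. *The number $1$ is blue.*

By (3.1), $1+q$ is blue, so $v+aq=a(1+q)+b\cdot1$ is red. By (3.3), $w$ is red. For $x\le2ab-b$, the bound (3.2) yields
$$ax+bw\le a(2ab-b)+b(a+ab)=2a^2b+ab^2\le n.$$
So Lemma 3.1(i) with $(s,t)=(1,w)$ gives
$$x\le2ab-b\text{ and }x\text{ is red}\ \Longrightarrow\ x+q\text{ is red}.\tag{3.4}$$

Both colors now propagate in steps of $q$, and this leaves no color for $q$ itself.

Suppose that $q$ is blue. In the progression $q,2q,\ldots,aq+b$, every term before the last is at most $(a-1)q+b\le ab\le av$. By (3.1) all the terms are blue, so $(x,y,z)=(q,\,1,\,aq+b)$ is a blue solution of (1.4).

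Suppose that $q$ is red. In the progression $q,2q,\ldots,aq+ab$, every term before the last is at most $(a-1)q+ab\le2ab-b$. By (3.4) all the terms are red, so $(x,y,z)=(q,\,a,\,aq+ab)$ is a red solution of (1.4).

Thus Case 3.2 is also impossible, and Theorem 1.2 follows. $\square$
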